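# The exact smoothness threshold for the Euler characteristic approximation to Gaussian excursion probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a centered, unit-variance Gaussian random field on a compact rectangle $T\subset\mathbb R^N$, with one continuous mean-square derivative and a smooth induced metric. We prove that the expected Euler characteristic formula approximates $\mathbb P\{\sup_T X\ge u\}$ with relative error $O(e^{-cu^2})$ if and only if $\nabla X$ is Lipschitz in mean square. For a stationary field this means that the fourth spectral moment is finite. When this moment is infinite, we bound the error from above and below by the same explicit functional of the spectral measure. For power-law spectra, including the Matérn fields of index $1<\nu<2$, the relative error is asymptotic to $\mathcal D u^{-2(\nu-1)/(2-\nu)}$. The constant $\mathcal D>0$ measures the energy lost by an inviscid Burgers flow.

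## 1. Introduction

For a centered, unit-variance Gaussian field $X$ on a compact set $T\subset\mathbb R^N$, write $P_X(u)=\mathbb P\{\sup_T X\ge u\}$. This probability is rarely available in closed form. Its standard approximation is
$$\mathcal E(u)=\mathcal L_0\Psi(u)+\sum_{j=1}^N\mathcal L_j(2\pi)^{-j/2}H_{j-1}(u)\phi(u).\tag{1.1}$$
Here $\phi$ and $\Psi$ are the standard normal density and tail, and the $H_j$ are Hermite polynomials. The $\mathcal L_j$ are the Lipschitz–Killing curvatures of $T$ in the metric $\Lambda(t)=\operatorname{Cov}(\nabla X(t))$.

Suppose that $T$ is locally convex and piecewise smooth, and that $X$ is nondegenerate with $C^2$ paths. Then $\mathcal E(u)$ is the mean Euler characteristic of the excursion set, and Taylor, Takemura and Adler (2005) proved that
$$P_X(u)=\mathcal E(u)\bigl(1+O(e^{-cu^2})\bigr)\quad\text{for some }c>0.\tag{1.2}$$
See Adler and Taylor [(2007), Theorem 14.3.3], and Sun (1993), Piterbarg (1996) and Azaïs and Wschebor (2009) for other approaches. Cheng and Xiao (2016) obtained the analogue of (1.2) for fields with stationary increments. Kuriki, Takemura and Taylor (2022) and Cheng (2023a) treated general variance functions.

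These theorems require at least two derivatives of the field, although (1.1) involves only one. The gap contains the Matérn fields of index $1<\nu\le2$, among them the common choice $\nu=3/2$; the range $\nu>2$ is treated by Cheng (2023b). For once differentiable fields with $N\ge2$ we know only of the first-order equivalence $P_X\sim\mathcal E$ [Piterbarg (1996)]. The failures of (1.2) found by Takemura and Kuriki (2003) and Azaïs and Pham (2016) come from nonconvex corners of the parameter set.

In this paper we determine, for rectangles, when (1.2) holds and what replaces it otherwise.

1. Among once differentiable fields with smooth $\Lambda$, (1.2) holds **if and only if** $\nabla X$ is Lipschitz in mean square (Theorem 4.1). Stationarity and $C^2$ paths are not assumed.

2. Let $X$ be stationary, with a spectral measure $F$ whose fourth moment is infinite. Put
$$\omega(\ell)=\int|\lambda|^2\min\{1,\ell^2|\lambda|^2\}\,F(d\lambda),\qquad \varepsilon(u)=\sup_{0<\ell\le1}\omega(\ell)\,e^{-u^2\ell^2/\omega(\ell)}.\tag{1.3}$$
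Then $c\,\varepsilon(Cu)\le1-P_X(u)/\mathcal E(u)\le C\varepsilon(cu)$ for large $u$, with no regularity condition on $F$ (Theorem 4.2).

3. If $F$ has a power-law tail, we find the exact asymptotics of the error (Theorem 4.3). This shows which terms of (1.1) are significant.

The form of (1.3) has a simple explanation. Near a high peak, $X$ resembles a paraboloid that drops by $u\ell^2$ over a distance $\ell$, plus noise that deviates from a linear function by about $\ell\sqrt{\omega(\ell)}$. The approximation errs when the noise splits the peak.

We compare $X$ with a smooth field having the same $\Lambda$, by means of Plackett's (1954) identity. This idea is due to Piterbarg (1981, 1996), who used it when both fields are smooth. The main new ingredients are an estimate of the resulting sum that needs only one derivative, and a reduction of the lower bound to a single plane wave. For stationary processes with $N=1$, Rice's formulas give $P_X\le\mathcal E$ and upper bounds on the error, and the sufficiency of our condition is essentially classical [Kratz and Rootzén (1997), Azaïs and Wschebor (2009), Chapter 4].

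Section 2 states the hypotheses and constructs the comparison fields. Section 3 contains the key estimates, which concern the event that the maximum is attained twice. The three theorems are proved in Section 4, and Section 5 gives examples. Two auxiliary lemmas are proved in the Appendix.

## 2. Gaussian fields with one mean-square derivative

### 2.1. Hypotheses and basic properties

Let $T\subset\mathbb R^N$ be a compact rectangle with nonempty interior. Write $r(t,s)=\mathbb E\{X(t)X(s)\}$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb P)$. We use the following conditions.

**(H1)** $X$ is a centered Gaussian field with unit variance, the map $t\mapsto X(t)\in L^2(\mathbb P)$ is $C^1$, and $\Lambda(t)$ is positive definite on $T$.

**(H2)** $|r(t,s)|<1$ for distinct $t,s\in T$.

**(H3)** $\Lambda$ extends to a $C^\infty$ function on a neighborhood of $T$.

We always take a continuous version of $X$, and we define $\mathcal E$ by (1.1). Thus $\mathcal E(u)\asymp q(u):=u^{N-1}\phi(u)$. A quantity is *super-exponentially small* if it is $O(e^{-(1/2+c)u^2})$ for some $c>0$. The positive constants $c,C$ may change from line to line.

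A *modulus* is a positive nondecreasing function $\omega$ on $(0,\infty)$ such that $\omega(0+)=0$ and $\omega(\ell)/\ell^2$ is nonincreasing. In particular, $\omega$ is continuous and $\omega(\ell)\ge c\ell^2$ on bounded sets. For any modulus, define $\varepsilon(u)$ as in (1.3) and put
$$x(\ell)=u^2\ell^2/\omega(\ell).$$
Let $\mathcal G(\omega,K)$ be the class of fields satisfying (H1) and
$$1-|r(t,s)|\ge|t-s|^2/K,\qquad\|\nabla X(t)\|^2\le K,\qquad\|\nabla X(t)-\nabla X(s)\|^2\le K\omega(|t-s|).$$
By compactness, every field satisfying (H1) and (H2) belongs to such a class, with $\sqrt\omega$ a concave modulus of continuity of $\nabla X$.

For $h=t-s$ and $g(\tau)=\langle h,\nabla X(s+\tau h)\rangle$, define the *defect*
$$d(t,s)=\frac12\int_0^1\Bigl\|g(\tau)-\int_0^1g\Bigr\|^2d\tau=\frac12\int_0^1\langle h,\Lambda(s+\tau h)h\rangle\,d\tau-1+r(t,s).\tag{2.1}$$
The second difference below equals $\int_0^1\operatorname{sign}(\tau-\frac12)\,(g(\tau)-\int_0^1 g)\,d\tau$. Hence, for $X\in\mathcal G(\omega,K)$,
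$$\bigl\|X(t)+X(s)-2X\bigl(\tfrac{t+s}2\bigr)\bigr\|^2\le2d(t,s)\le K|h|^2\omega(|h|).\tag{2.2}$$

Let $\mathcal H$ denote the reproducing kernel Hilbert space of $X$. The next lemma is proved in the Appendix.

**Lemma 2.1.** *Assume (H1)–(H3), and suppose that $\nabla X$ is not Lipschitz in mean square. For each $\eta>0$ there is $f\in\mathcal H$ with $\|f\|_{\mathcal H}^2<1+\eta$ whose maximum over $T$ equals $1$ and is attained at more than one point.*

### 2.2. Spectral representation

Let $X$ be stationary on $\mathbb R^N$ with spectral measure $F$, and assume (H1) and (H2). Then $\Lambda$ is constant, so (H3) holds. The function $\omega$ in (1.3) is a modulus, and $X\in\mathcal G(\omega,K)$ for some $K$. As $\ell\downarrow0$, the ratio $\omega(\ell)/\ell^2$ increases to $\int|\lambda|^4F(d\lambda)$. This moment is finite exactly when $\nabla X$ is Lipschitz in mean square.

We have $\mathcal E(u)\sim c_Tq(u)$, where $c_T=(2\pi)^{-N/2}|T|(\det\Lambda)^{1/2}$. The defect is
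$$d(h)=\int\psi(\langle h,\lambda\rangle)F(d\lambda),\qquad\psi(y)=\tfrac12y^2-1+\cos y.$$
The function $\psi$ is even and convex, and $\psi(y)\asymp\min\{y^2,y^4\}$. The following lemma shows that, at each scale, $d$ dominates the defect of one plane wave.

**Lemma 2.2.** *For every $\ell>0$ there are $\xi\in\mathbb R^N$ and $\alpha>0$ with $|\xi|=1/\ell$ and $\alpha^2\asymp\ell^2\omega(\ell)$ such that $\alpha^2\psi(\langle h,\xi\rangle)\le d(h)/2$ for all $h$. The implied constants depend only on $N$.*

**Proof.** The convex $C^1$ function $d$ attains its maximum over $\{|h|\le\ell\}$ at some $h_0$ with $|h_0|=\ell$. We have $d(h_0)\asymp\ell^2\omega(\ell)$; for the lower bound, sum $d(\ell e_i)$ over the coordinate vectors $e_i$.

Put $\xi=h_0/\ell^2$. Since $\nabla d(h_0)$ is parallel to $h_0$, convexity gives $d\ge d(h_0)$ on the hyperplane $\langle h,\xi\rangle=1$. Also $\psi(yz)\ge c\psi(y)\psi(z)$ for all $y,z$. So if $y=\langle h,\xi\rangle\ne0$, then
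$$d(h)\ge c\psi(y)\,d(h/y)\ge c\psi(y)\,d(h_0).$$
Take $\alpha^2=c\,d(h_0)/2$. ∎

### 2.3. Smooth comparison fields

**Lemma 2.3.** *Assume (H1)–(H3). There is a smooth field $X^0$ satisfying (H1) and (H2), with the same $\Lambda$ as $X$, such that $P_{X^0}-\mathcal E$ is super-exponentially small. Its reproducing kernel Hilbert space contains every polynomial multiplied by $e^{-|t|^2/2}$.*

**Proof.** Choose $\delta\in(0,1)$ such that $\Lambda-\delta^2I$ is positive definite near $T$. The embedding theorem of Nash (1956) gives smooth functions $f_1,\dots,f_m$ with $\sum_i\nabla f_i\nabla f_i^{\mathsf T}=m(\Lambda-\delta^2I)/(1-\delta^2)$. Let $Y$ have covariance $e^{-|t-s|^2/2}$, let $\zeta_i,\zeta_i'$ be independent standard normal variables independent of $Y$, and put
$$X^0=\delta Y+\sqrt{(1-\delta^2)/m}\;\sum_i(\zeta_i\cos f_i+\zeta_i'\sin f_i).$$
This field has unit variance and metric $\Lambda$. The component $\delta Y$ gives (H2), the last assertion, and the nondegeneracy of the derivatives of $X^0$. Hence (1.2) applies to $X^0$. ∎

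In the stationary case we need comparison fields that depend on $u$. Let $Y$ be centered, Gaussian and stationary, with covariance
$$\sigma^2\exp\{-\langle h,\Lambda'h\rangle/(2\sigma^2)\},\qquad\text{where }\sigma\to1\text{ and }\Lambda'\to\Lambda\text{ as }u\to\infty.\tag{2.3}$$
Write $M=\max_TY=Y(t^*)$, and let $\phi_\sigma$ be the $N(0,\sigma^2)$ density. Let
$$W(t)=\alpha\bigl(\zeta\cos\langle t,\xi\rangle+\zeta'\sin\langle t,\xi\rangle\bigr),\qquad\text{where }\alpha\to0\text{ and }\log(1+|\xi|)=o(u^2),\tag{2.4}$$
be an independent Gaussian plane wave, with amplitude $\overline W=\alpha(\zeta^2+\zeta'^2)^{1/2}$. We allow $W=0$.

**Lemma 2.4.** *Given $\tau\in(0,1/2)$, there are $\kappa>0$ and events $G=G_u$, depending only on $Y$, with the following properties as $u\to\infty$.*

(i) *On $G$ we have $-\nabla^2Y\le(1+\tau)u\Lambda$ on $T$. There is also a compact convex set $B\subset T$ such that $-\nabla^2Y\ge(1-\tau)u\Lambda$ on $B$ and $Y<(1-2\kappa)u$ on $T\setminus B$.*

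(ii) *Let $\mathcal N$ count the critical points of $Y+W$ restricted to the faces of $T$, vertices included, at which $Y+W\ge(1-\kappa)u$. Then $\mathbb E\{\mathcal N;\ G^c\cup\{\overline W>\kappa u\}\}$ is super-exponentially small.*

(iii) *Let $T'$ be a fixed closed rectangle in the interior of $T$. Uniformly over intervals $I$ within distance $o(u)$ of $u$,*
$$\mathbb P\{G,\ t^*\in T',\ M\in I\}\ge(1-o(1))\,c_{T'}u^N\int_I\phi_\sigma.$$

The proof is in the Appendix. By Morse's formula [Adler and Taylor (2007), Corollary 9.3.5], the excursion set $A_z$ of $Y+W$ at a level $z\ge(1-\kappa)u$ almost surely satisfies
$$\bigl|\chi(A_z)-\mathbf 1\{A_z\ne\varnothing\}\bigr|\le2\mathcal N,\tag{2.5}$$
where $\chi$ is the Euler characteristic.

## 3. Ties at the maximum

### 3.1. The comparison identity

Let $S\subset T$ be finite and $u>0$. A pair $\{t,s\}\subset S$ is a *tie* if $X(t)=X(s)=u$ and $X<u$ on the rest of $S$. Its density is
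$$\mu(t,s)=p_{X(t),X(s)}(u,u)\,\mathbb P\{X<u\text{ on }S\setminus\{t,s\}\mid X(t)=X(s)=u\}.$$
All sums below run over unordered pairs in $S$, and $h=t-s$.

Three distinct unit vectors are never collinear. So, given $X(t)=X(s)=u$, the law of a third value $X(t')$ has no atom at $u$. Consequently, three given values lie in $[u,u+\tau]$ with probability $o(\tau^2)$, and
$$\mu(t,s)=\lim_{\tau\downarrow0}\tau^{-2}\,\mathbb P\{X(t),X(s)\in[u,u+\tau],\ X<u\text{ on }S\setminus\{t,s\}\}.\tag{3.1}$$

Let $X^0,X^1\in\mathcal G(\omega,K)$ be independent fields with the same $\Lambda$. Then $X^\theta=\sqrt{1-\theta}\,X^0+\sqrt\theta\,X^1$ lies in the same class. We mark its covariance, defect and tie density with the subscript $\theta$. By (2.1), $r_1-r_0=d_1-d_0$, so the identity of Plackett (1954) reads
$$\mathbb P\Bigl\{\max_SX^0\ge u\Bigr\}-\mathbb P\Bigl\{\max_SX^1\ge u\Bigr\}=\int_0^1\sum(d_1-d_0)(t,s)\,\mu_\theta(t,s)\,d\theta.\tag{3.2}$$
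For singular covariance matrices, (3.2) follows by adding independent noise of vanishing variance and using the absence of atoms just noted.

We take $S=S_n$, an increasing sequence with dense union, and let $n\to\infty$ for fixed $u$. The law of the supremum has no atoms [Ylvisaker (1968)], so the left side of (3.2) tends to $P_{X^0}(u)-P_{X^1}(u)$.

### 3.2. Estimating the ties

We begin with ties between distant points.

**Lemma 3.1.** *Let $X\in\mathcal G(\omega,K)$.*

(i) *For fixed $\ell>0$, the sum $\sum_{|h|>\ell}\mu(t,s)$ is super-exponentially small, uniformly in $S$ and over the class.*

(ii) *Suppose that $f\in\mathcal H$ has maximum $1$, attained at exactly two points. Then, for large $u$,*
$$\liminf_{n\to\infty}\sum|h|^4\mu(t,s)\ge\exp\{-u^2\|f\|_{\mathcal H}^2/2-Cu\}.$$

**Proof.** Fix $t_1\ne t_2$, and let $p$ be the density of $a=(X(t_1),X(t_2))$. Regression gives $X=a_1b_1+a_2b_2+R$, where $R$ is independent of $a$ and the $b_j$ are Lipschitz with $b_j(t_i)=\mathbf 1\{i=j\}$. Let $Q_j$ be the set of points of $T$ within a small distance $\delta$ of $t_j$. We may assume that $S$ meets both sets. For fixed $R$, put
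$$\Phi(a)=\Bigl(\max_{S\cap Q_1}X,\ \max_{S\cap Q_2}X\Bigr).$$
In the maximum norm, $\Phi-\mathrm{id}$ has Lipschitz constant at most $C\delta\le1/2$. Hence $\Phi$ is a bi-Lipschitz bijection of $\mathbb R^2$. The preimage of $[u,u+\tau]^2$ has area comparable to $\tau^2$ and shrinks to $a^*=\Phi^{-1}(u,u)$. By (3.1),
$$\sum_{t\in Q_1,\,s\in Q_2}\mu(t,s)=\lim_{\tau\downarrow0}\tau^{-2}\,\mathbb P\{\Phi(a)\in[u,u+\tau]^2,\ X<u\text{ on }S\setminus(Q_1\cup Q_2)\}.\tag{3.3}$$

(i) Put $D=\sup_{Q_1\cup Q_2}|R|$. Then $|a^*-(u,u)|\le C(\delta u+D)$. By the Dudley and Borell–TIS inequalities, $D/\delta$ has uniformly Gaussian tails. So for $u\ge1$ the sum (3.3) is at most
$$C\,\mathbb Ep(a^*)\le Cp(u,u)\,\mathbb Ee^{Cu(\delta u+D)}\le C\exp\Bigl\{-\frac{u^2}{1+r(t_1,t_2)}+C\delta u^2\Bigr\},$$
uniformly over $|t_1-t_2|\ge\ell$. Choose $\delta$ small and use a finite cover.

(ii) Let $t_1,t_2$ be the maximizers. Then $f=(b_1+b_2)+f_R$ is an orthogonal decomposition in $\mathcal H$, and $p(u,u)=c\exp\{-u^2\|b_1+b_2\|_{\mathcal H}^2/2\}$. By the Cameron–Martin formula, the event $\sup_T|R-uf_R|\le1$ has probability at least $c\exp\{-u^2\|f_R\|_{\mathcal H}^2/2\}$.

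On this event and for large $n$, we have $\Phi(u,u)=(u,u)+O(1)$, and therefore $a^*=(u,u)+O(1)$. For $a$ near $a^*$ it follows that $X=uf+O(1)$, which is less than $u$ outside $Q_1\cup Q_2$ when $u$ is large. The claim now follows from (3.3). ∎

The next lemma is the main estimate of the paper.

**Lemma 3.2.** *There are $\ell_0,c,C>0$, depending only on $T,\omega,K$, with the following property. Let $X\in\mathcal G(\omega,K)$, $u\ge1/\ell_0$ and $\ell\le\ell_0$, and let $S$ be $\ell^3$-dense in $T$. Then $\sum|h|^2\mu(t,s)$ is at most*

(i) *$Cq(u)$, if $\ell=1/u$ and the sum is over $|h|\le\ell$;*

(ii) *$Cq(u)e^{-cx(\ell)}$, if the sum is over $\ell/2<|h|\le\ell$;*

(iii) *$Cq(u)\ell^{-N}e^{-cu^2}$, if the sum is over $\ell/2<|h|\le\ell$ with $d(t,s)\le K|h|^4$.*

**Proof.** Write $\omega=\omega(\ell)$, and take $\ell_0<1$ with $\omega(\ell_0)\le1$. If $x(\ell)<1$, then $\ell<1/u$ and (ii) follows from (i). So in cases (i) and (ii) we may assume that $\sqrt\omega\le u\ell$.

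*Step 1: localization.* Divide each side of $T$ into equal intervals of length between $4\ell$ and $5\ell$, and let $t_0$ be a vertex of the resulting grid. Call a coordinate *free* if that coordinate of $t_0$ is not an endpoint of its side. There are $O(\ell^{-k})$ vertices with $k$ free coordinates.

Put $Q=T\cap(t_0+[-4\ell,4\ell]^N)$. Let $\mathcal P$ consist of those pairs in the sum that have a member $t$ with $|t-t_0|_\infty\le5\ell/2$. Every pair in the sum belongs to $\mathcal P$ for some $t_0$.

Regress on the independent variables $a=X(t_0)$ and $p=\nabla X(t_0)$:
$$X(t)=a\,b(t)+\langle p,\beta(t)\rangle+R(t).$$
On $Q$, the remainder $X(t)-a-\langle p,t-t_0\rangle$ is $C\sqrt\omega$-Lipschitz in $L^2(\mathbb P)$. By orthogonal projection, so is $R$, and $\beta(t)-(t-t_0)$ is $C\sqrt\omega$-Lipschitz as well. The function $b(t)=1-\frac12\|X(t)-a\|^2$ is $C\ell$-Lipschitz on $Q$, and
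$$b(t)=1-\tfrac12\langle t-t_0,\Lambda(t_0)(t-t_0)\rangle+O(\ell^2\sqrt\omega).\tag{3.4}$$
Put $y=\beta/b$. Then $y(t)-(t-t_0)$ is also $C\sqrt\omega$-Lipschitz. For small $\ell_0$, we have $b\ge1/2$ and $|y(t)-y(s)|\ge|t-s|/2$ on $Q$.

*Step 2: counting ties by convexity.* Fix $i\le N$, and let $p'$ be $p$ without its $i$th coordinate. Given $R$ and $p'$, the map $(a,p_i)\mapsto(X(t),X(s))$ is affine with Jacobian $b(t)b(s)|y_i(t)-y_i(s)|$. If this is nonzero, then
$$\mu(t,s)=\mathbb E\int_{\mathbb R^{N-1}}\frac{\mathbf 1\{\{t,s\}\text{ is a tie}\}\,\phi(a)\,\varphi(p)}{b(t)b(s)\,|y_i(t)-y_i(s)|}\,dp'.$$
Here $\varphi$ is the density of $\nabla X(t_0)$, the expectation is over $R$, and $(a,p_i)$ solves $X(t)=X(s)=u$.

Now consider
$$V(t)=\frac{X(t)-u}{b(t)}=a+\langle p,y(t)\rangle+\frac{R(t)-u}{b(t)}.$$
For fixed $R$ and $p'$, the quantity $\max_{S\cap Q}V-a$ is a convex, piecewise linear function of $p_i$. A tie $\{t,s\}$ with $y_i(t)\ne y_i(s)$ corresponds to a kink of this function, where the slope jumps by $|y_i(t)-y_i(s)|$. Distinct pairs give distinct kinks. The jumps add up to at most the oscillation of $y_i$ on $Q$, which is $O(\ell)$. Therefore
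$$\sum_{\mathcal P}|y_i(t)-y_i(s)|^2\mu(t,s)\le C\ell\;\mathbb E\int_{\mathbb R^{N-1}}\sup\phi(a)\varphi(p)\,dp'.\tag{3.5}$$
The supremum is over those $(a,p_i)$ that produce a tie in $\mathcal P$, and it is zero if there are none.

*Step 3: what a tie forces.* For a pair in $\mathcal P$, let $t'\in S$ be within $\ell^3$ of its midpoint, and write $\Delta g=g(t)+g(s)-2g(t')$. Put
$$Z=\frac{\sup_Q|R|}{\ell\sqrt\omega}\ \text{ in cases (i) and (ii)},\qquad Z=\frac{\sup_Q|R|}{\ell\sqrt\omega}+\max_{\mathcal P}\frac{|\Delta R|}{\ell^2}\ \text{ in case (iii)}.$$
In case (iii), (2.2) gives $\|\Delta X\|\le C\ell^2$, and hence $\|\Delta R\|+|\Delta\beta|\le C\ell^2$. By Dudley's inequality, the first term of $Z$ has mean $O(1)$ and the second has mean $O(\sqrt{\log(1/\ell)})$. Both are suprema of Gaussian variables with bounded variances. So, for some $\kappa_0>0$, the moment $\mathbb Ee^{\kappa_0Z^2}$ is at most $C$ in cases (i) and (ii), and at most $C/\ell$ in case (iii).

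Put $\zeta=1+Z+|p|$ and $m=u\ell+\sqrt\omega\,\zeta$. On $Q$,
$$V(\cdot)=a-u+\langle p,\cdot-t_0\rangle+O(\ell m).$$
At a tie, $V(t)=0$ and $V\le0$ on $S\cap Q$. Comparing $t$ with the points of $S$ nearest to $t\pm\ell e_j$ gives
$$|p_j|\le Cm\quad\text{for each free }j.\tag{3.6}$$
If $j$ is not free, the comparison is available in the inward direction, and $t-t_0$ points inward in that coordinate. Thus $\langle p,t-t_0\rangle\le C\ell m$. Since $V(t)=0$, we get
$$u-a\le C\ell m,\qquad\phi(a)\le\phi(u)e^{u(u-a)}\le\phi(u)e^{Cu\ell m}.\tag{3.7}$$

Suppose next that $|h|>\ell/2$. Then (3.4) gives $\Delta b\le-c\ell^2$, while a tie satisfies
$$0\le\Delta X=a\,\Delta b+\langle p,\Delta\beta\rangle+\Delta R.$$
Together with (3.7), and for small $\ell_0$, this yields
$$u\le C\ell\sqrt\omega\,\zeta+C\ell^{-2}\bigl(|p||\Delta\beta|+|\Delta R|\bigr).$$
In case (ii) we have $|\Delta\beta|\le C\ell\sqrt\omega$, so $u\ell\le C\sqrt\omega\,\zeta$. In case (iii) we obtain $u\le C\zeta$.

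*Step 4: integration.* Let $\gamma$ equal $0$, $x(\ell)$ and $u^2$ in the three cases respectively. By Step 3, a tie forces $\gamma\le C\zeta^2$. It also forces $u\ell m$ to be at most $C\zeta$, $C\omega\zeta^2$ and $C\ell\zeta^2$ respectively. In cases (i) and (ii) we have $m\le2u\ell\zeta$, so (3.6) gives
$$\Sigma:=\sum_{j\text{ free}}\frac{p_j^2}{(u\ell)^2}\le C\zeta^2.$$
In case (iii) put $\Sigma=0$.

Fix a small $\kappa>0$. If $\ell_0$ and $c$ are small enough, then at a tie
$$\phi(a)\le C\phi(u)\exp\{\kappa\zeta^2-c\gamma-c\Sigma\}.$$
Since $\zeta^2\le3(1+Z^2+|p|^2)$, we may choose $\kappa$ so that
$$\phi(a)\varphi(p)\le C\phi(u)\exp\{\kappa_0Z^2-c|p|^2-c\gamma-c\Sigma\}.$$
Insert this in (3.5) and sum over $i$.

In cases (i) and (ii), a vertex with $k$ free coordinates contributes at most $C\phi(u)e^{-c\gamma}\,\ell\,(u\ell)^{\max\{k-1,0\}}$. Summing over the $O(\ell^{-k})$ such vertices and over $k\le N$ gives $Cq(u)e^{-c\gamma}$. In case (iii), each of the $O(\ell^{-N})$ vertices contributes at most $C\phi(u)e^{-cu^2}$. ∎

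### 3.3. Fields with the same metric

**Proposition 3.3.** *Let $X^0,X^1\in\mathcal G(\omega,K)$ have the same $\Lambda$. The following statements hold for large $u$, uniformly over the class.*

(i) $|P_{X^0}(u)-P_{X^1}(u)|\le C\varepsilon(cu)\,q(u)$.

(ii) *If $d_0\le d_1/2+K|h|^4$ on $T\times T$, then*
$$P_{X^0}(u)-P_{X^1}(u)\ge\int_0^1\liminf_{n\to\infty}\sum|h|^4\mu_\theta\;d\theta-Ce^{-cu^2}q(u).$$

**Proof.** Divide the pairs with $|h|\le\ell_0$ into shells $\ell/2<|h|\le\ell$, where $\ell=2^{-j}\ell_0$.

(i) By (2.2) and (3.2), it suffices to bound $\sum\omega(|h|)|h|^2\mu_\theta$. The pairs with $|h|>\ell_0$ are covered by Lemma 3.1(i), because $\varepsilon(u)\ge\omega(1)e^{-u^2/\omega(1)}$.

By Lemma 3.2(i), the pairs with $|h|\le1/u$ and $\omega(|h|)\le e\,\varepsilon(u)$ contribute at most $C\varepsilon(u)q(u)$. They include all sufficiently short pairs and all shells with $x(\ell)\le1$.

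Finitely many shells remain. Group them according to $2^k<x(\ell)\le2^{k+1}$, $k\ge0$, and let $\ell_k$ be the largest scale in group $k$. Since $\omega(\ell)=u^2\ell^2/x(\ell)$, the sum of $\omega(\ell)$ over this group is at most $3\omega(\ell_k)$. By Lemma 3.2(ii), the group contributes at most
$$Cq(u)\,\omega(\ell_k)e^{-c2^k}\le Cq(u)\,e^{-c2^{k-1}}\varepsilon(\sqrt c\,u/2).$$
Summing over $k$ proves (i).

(ii) Call a pair *flat* if $d_1\le(2K+2)|h|^4$. The hypothesis gives
$$d_1-d_0\ge|h|^4-(K+1)|h|^4\,\mathbf 1\{\text{flat}\},$$
and flat pairs satisfy $d_\theta\le(2K+2)|h|^4$ for all $\theta$.

We claim that $\sum_{\text{flat}}|h|^4\mu_\theta$ is super-exponentially small. For $|h|\le e^{-c'u^2}$ this follows from Lemma 3.2(i). For the $O(u^2)$ longer shells it follows from Lemma 3.2(iii), with $2K+2$ in place of $K$, provided $c'$ is small. For $|h|>\ell_0$ it follows from Lemma 3.1(i). Now apply (3.2) and Fatou's lemma. ∎

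## 4. Excursion probability

### 4.1. A necessary and sufficient condition

**Theorem 4.1.** *Let $X$ satisfy (H1)–(H3). Then (1.2) holds if and only if there is a constant $L$ such that*
$$\mathbb E|\nabla X(t)-\nabla X(s)|^2\le L|t-s|^2\qquad\text{for all }t,s\in T.\tag{4.1}$$
*If (4.1) fails, then $P_X(u)<\mathcal E(u)$ for large $u$, and $1-P_X(u)/\mathcal E(u)=e^{-o(u^2)}$. In either case, if $X\in\mathcal G(\omega,K)$, then for large $u$,*
$$|1-P_X(u)/\mathcal E(u)|\le C\varepsilon(cu).\tag{4.2}$$
*In particular, a stationary field satisfies (1.2) if and only if $\int|\lambda|^4F(d\lambda)<\infty$.*

**Proof.** Take $X^1=X$, and take $X^0$ from Lemma 2.3. After enlarging $K$, both fields lie in $\mathcal G(\omega,K)$ and $d_0\le K|h|^4$. Proposition 3.3(i) gives (4.2). Under (4.1) we may take $\omega(\ell)=\ell^2$. Then $\varepsilon(u)=e^{-u^2}$, and (1.2) follows.

Suppose that (4.1) fails, and fix $\eta>0$. For each $\theta\in(0,1)$, condition (4.1) also fails for $X^\theta$. Let $f$ be given by Lemma 2.1 for $X^\theta$, and let $t_1\ne t_2$ be two of its maximizers. Subtract from $f$ a small positive multiple of
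$$|t-t_1|^2\,|t-t_2|^2\,e^{-|t|^2/2}.$$
This function belongs to the reproducing kernel Hilbert space of $X^0$, and hence to that of $X^\theta$. The modified $f$ has exactly two maximizers, and its squared norm is still less than $1+\eta$. By Lemma 3.1(ii),
$$e^{(1+\eta)u^2/2}\liminf_{n\to\infty}\sum|h|^4\mu_\theta\longrightarrow\infty\qquad\text{as }u\to\infty.$$
For every small $\eta$, Proposition 3.3(ii) and Fatou's lemma now give $\mathcal E(u)-P_X(u)\ge e^{-(1+\eta)u^2/2}$ for all large $u$. This proves the remaining assertions. ∎

### 4.2. The size of the error for stationary fields

**Theorem 4.2.** *Let $X$ be stationary and satisfy (H1) and (H2), and suppose that $\int|\lambda|^4F(d\lambda)=\infty$. Define $\varepsilon$ by (1.3). There are $c,C>0$ such that, for large $u$,*
$$c\,\varepsilon(Cu)\le1-\frac{P_X(u)}{\mathcal E(u)}\le C\,\varepsilon(cu).$$

**Proof.** The upper bound is (4.2). For the lower bound we replace $X$ by a smooth field plus one plane wave, and show that the wave splits the peak.

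*Step 1: choice of scale.* Let $C_*$ be a constant to be fixed below. Choose $\ell=\ell(u)\le1$ such that
$$x(\ell)\ge1\quad\text{and}\quad\omega(\ell)e^{-C_*^2x(\ell)}\ge\tfrac12e^{-C_*^2}\varepsilon(C_*u).\tag{4.3}$$
To do so, take a scale attaining half of the supremum that defines $\varepsilon(C_*u)$, and increase it if necessary until $x(\ell)=1$.

Since the fourth moment is infinite, (1.3) gives $\varepsilon(C_*u)=e^{-o(u^2)}$. So (4.3) implies $x(\ell)=o(u^2)$ and $\omega(\ell)=e^{-o(u^2)}$. The first relation gives $\ell\to0$. The second, together with $\ell^2\ge\omega(\ell)/u^2$, gives $\log(1/\ell)=o(u^2)$.

*Step 2: comparison.* Take $\alpha$ and $\xi$ from Lemma 2.2. Let $Y$ and $W$ be as in (2.3) and (2.4), with $\sigma^2=1-\alpha^2$ and $\Lambda'=\Lambda-\alpha^2\xi\xi^{\mathsf T}$. This is legitimate because $\alpha^2|\xi|^2\asymp\omega(\ell)\to0$.

The field $X^0=Y+W$ has unit variance and metric $\Lambda$. It lies in $\mathcal G(\omega,K)$ for some $K$ independent of $u$, because
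$$\|\nabla W(t)-\nabla W(s)\|^2\le C\omega(\ell)\min\{1,|h|^2/\ell^2\}\le C\omega(|h|).$$
Its defect is $\alpha^2\psi(\langle h,\xi\rangle)+O(|h|^4)\le d(h)/2+K|h|^4$. Proposition 3.3(ii) therefore gives
$$P_X(u)\le P_{X^0}(u)+Ce^{-cu^2}q(u).\tag{4.4}$$

*Step 3: splitting the peak.* The field $X^0$ is smooth, stationary and nondegenerate. By Adler and Taylor [(2007), Theorem 11.7.2], its excursion set $A_u$ satisfies $\mathbb E\chi(A_u)=\mathcal E(u)$.

Apply Lemma 2.4 with $\tau=1/4$. On $G\cap\{\overline W\le\kappa u\}$ we have $A_u\subset B$. The wave is constant on each hyperplane orthogonal to $\xi$, so the sections of $A_u$ by these hyperplanes are convex. By the Vietoris–Begle theorem, $\chi(A_u)$ then equals the number of components of the projection of $A_u$ onto $\mathbb R\xi$. In particular, $\chi(A_u)\ge\mathbf 1\{A_u\ne\varnothing\}$ on this event.

Fix a nondegenerate rectangle $T'$ as in Lemma 2.4(iii). Put $w=C_1u\ell^2=o(u)$, and consider the event
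$$E=G\cap\{t^*\in T',\ u-w/2\le M\le u,\ w\le\overline W\le2w\}.$$
On the line $t^*+\mathbb R\xi$ there are two consecutive crests of $W$ within distance $2\pi\ell$ of $t^*$. On $E$ they lie in $T$. At both of them $X^0\ge M-Cu\ell^2+w\ge u$, provided $C_1$ is large. On the trough hyperplane between them, $X^0\le M-w<u$. Thus $\chi(A_u)\ge2$ on $E$. By (2.5) and Lemma 2.4(ii),
$$\mathcal E(u)-P_{X^0}(u)\ge\mathbb P(E)-Ce^{-cu^2}q(u).\tag{4.5}$$

We have $w^2/\alpha^2\asymp x(\ell)\ge1$, so $\mathbb P\{w\le\overline W\le2w\}\ge ce^{-Cx(\ell)}$. For large $u$ we also have $\phi_\sigma(u)\ge\phi(u)e^{-u^2\alpha^2}\ge\phi(u)e^{-x(\ell)}$. Lemma 2.4(iii) now gives
$$\mathbb P(E)\ge c\,w\,u^N\phi(u)\,e^{-C_2x(\ell)}\ge c\,q(u)\,\omega(\ell)\,e^{-C_2x(\ell)},$$
where $C_2$ does not depend on $C_*$. Take $C_*^2=C_2$. Since $\varepsilon(C_*u)=e^{-o(u^2)}$, the lower bound follows from (4.3)–(4.5). ∎

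### 4.3. Exact asymptotics

We now assume that the spectral measure has a power-law tail.

**(H4)** There are $\nu\in(1,2)$ and a nonzero measure $F_0$ on $\mathbb R^N\setminus\{0\}$, finite outside every neighborhood of the origin, such that
$$s^{2\nu}\int g(\lambda/s)\,F(d\lambda)\to\int g\,dF_0\qquad\text{as }s\to\infty$$
for every bounded continuous $g$ that vanishes near the origin.

Then $F_0$ is homogeneous, so it gives no mass to centered spheres. Moreover $F\{|\lambda|>s\}\sim Cs^{-2\nu}$, and $\omega(\ell)\asymp\ell^{2\nu-2}$ for $\ell\le1$.

For $k>0$, let $Z_k$ be the centered stationary Gaussian field whose spectral measure is $F_0$ restricted to $\{|\lambda|>k\}$. Put $\Lambda_k=\operatorname{Cov}(\nabla Z_k)$ and
$$m_k=\mathbb E\sup_{y\in\mathbb R^N}\bigl\{Z_k(y)-\tfrac12\langle y,\Lambda y\rangle\bigr\},\qquad\mathcal D_k=\tfrac12\operatorname{tr}(\Lambda^{-1}\Lambda_k)-m_k.$$

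**Theorem 4.3.** *Let $X$ be stationary and satisfy (H1), (H2) and (H4). Then $\mathcal D=\lim_{k\downarrow0}\mathcal D_k$ exists in $(0,\infty)$, and as $u\to\infty$,*
$$P_X(u)=\mathcal E(u)\Bigl(1-(\mathcal D+o(1))\,u^{-2(\nu-1)/(2-\nu)}\Bigr).$$

**Proof.** Put $\ell_u=u^{-1/(2-\nu)}$ and $\eta=(u\ell_u)^2=u^{-2(\nu-1)/(2-\nu)}$. Then
$$\ell_u^\nu=u\ell_u^2=\eta/u,\qquad x(\ell)\asymp(\ell/\ell_u)^{4-2\nu},\qquad\varepsilon(u)\asymp\eta.$$

*Step 1: removing the low frequencies.* Fix $k>0$. Let $V$ be the centered stationary Gaussian field whose spectral measure is $F$ restricted to $\{|\lambda|>k/\ell_u\}$. By (H4) and the tail estimate for $F$,
$$\operatorname{Var}V=O(\eta^2/u^2),\qquad\operatorname{Cov}(\nabla V)=\eta(\Lambda_k+o(1)).$$
Let $Y$ be an independent field as in (2.3), with $\sigma^2=1-\operatorname{Var}V$ and $\Lambda'=\Lambda-\operatorname{Cov}(\nabla V)$. Put $X^0=Y+V$ and $X^1=X$. For large $u$, both fields lie in a class $\mathcal G(\omega,K)$ that does not depend on $k$, and
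$$|d_1-d_0|\le C|h|^4\Bigl(1+\int_{|\lambda|\le k/\ell_u}|\lambda|^4F(d\lambda)\Bigr)\le Ck^{4-2\nu}u^2|h|^4.$$
Apply Lemma 3.2(i) to the pairs with $|h|\le\ell_u$, Lemma 3.2(ii) to the longer shells, and Lemma 3.1(i) to the rest. This gives $\sum|h|^4\mu_\theta\le C\ell_u^2q(u)$. So by (3.2), for $u\ge u_0(k)$,
$$|P_X(u)-P_{X^0}(u)|\le Ck^{4-2\nu}\eta\,q(u),\tag{4.6}$$
where $C$ does not depend on $k$.

*Step 2: the smooth part.* The mean Euler characteristic $\mathcal E_Y(z)$ for $Y$ at level $z$ is given by (1.1), with level $z/\sigma$ and metric $\Lambda'/\sigma^2$. Since $u^2(1-\sigma)=O(\eta^2)$,
$$\mathcal E_Y(u)=\mathcal E(u)-c_T\,\eta\,q(u)\bigl(\tfrac12\operatorname{tr}(\Lambda^{-1}\Lambda_k)+o(1)\bigr).\tag{4.7}$$

Fix $\tau\in(0,1/2)$ and apply Lemma 2.4 with $W=0$. On $G$, the excursion sets of $Y$ at levels $z\ge(1-\kappa)u$ are convex. By (2.5), the difference $P_Y(z)-\mathcal E_Y(z)$ is therefore super-exponentially small in $u$, uniformly over these levels.

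For $|v|\le u^{3/2}$, the ratio $-\mathcal E_Y'(u-v/u)/(c_Tu^N\phi(u))$ is bounded by $Ce^{2|v|}$. It tends to $1$ when $u\to\infty$ and $v\to0$. Hence, for any random variables $U=U_u$ that are independent of $Y$ and have uniformly Gaussian tails,
$$\mathbb P\{M+\eta U/u\ge u\}=\mathcal E_Y(u)+c_T\,\eta\,q(u)\,(\mathbb EU+o(1)).\tag{4.8}$$

*Step 3: adding the high frequencies.* Put $Z^u(y)=\ell_u^{-\nu}V(t^*+\ell_uy)$. Since $V$ is stationary and independent of $Y$, so is $Z^u$. Its spectral measure converges weakly to that of $Z_k$, and the second moments stay bounded. Thus $Z^u\to Z_k$ in law, uniformly on compact sets.

Apply the Borell–TIS inequality on each unit cube. It follows that
$$U^+=\sup_y\bigl\{Z^u(y)-\tfrac{1-\tau}2\langle y,\Lambda y\rangle\bigr\}$$
has uniformly Gaussian tails, and that its maximizers are tight. So $\mathbb EU^+$ converges to the corresponding mean for $Z_k$. That mean tends to $m_k$ as $\tau\to0$.

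The event $\sup_T|V|>\kappa u$ has super-exponentially small probability. Outside it, $\sup_TX^0\ge u$ forces $M\ge(1-\kappa)u$, so by Lemma 2.4(ii) we may assume that $G$ occurs. Then $t^*$ and the excursion set of $X^0$ lie in $B$, where
$$Y(t)\le M-\tfrac{1-\tau}2\,u\,\langle t-t^*,\Lambda(t-t^*)\rangle.$$
Therefore $M+\eta U^+/u\ge u$, and (4.8) gives
$$P_{X^0}(u)\le\mathcal E_Y(u)+c_T\,\eta\,q(u)\,(\mathbb EU^++o(1)).$$

For the reverse inequality, fix $L>0$ and a rectangle $T'$ as in Lemma 2.4(iii). Put
$$U^-=\sup_{|y|\le L}\bigl\{Z^u(y)-\tfrac{1+\tau}2\langle y,\Lambda y\rangle\bigr\}.$$
By Lemma 2.4(i), each of the two disjoint events
$$\Bigl\{M+\frac{\eta Z^u(0)}u\ge u\Bigr\},\qquad G\cap\Bigl\{t^*\in T',\ u-\frac{\eta U^-}u\le M<u-\frac{\eta Z^u(0)}u\Bigr\}$$
implies $\sup_TX^0\ge u$. By (4.8), the first has probability $\mathcal E_Y(u)+o(\eta q(u))$. For the second, condition on $Z^u$ and apply Lemma 2.4(iii) on the event that $U^-$ and $Z^u(0)$ are bounded by a large constant. Since $\mathbb EZ^u(0)=0$, its probability is at least $c_{T'}\,\eta\,q(u)(\mathbb EU^--o(1))$.

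Let $u\to\infty$, and then let $\tau\to0$, $L\to\infty$ and $T'\uparrow T$. We obtain
$$P_{X^0}(u)=\mathcal E_Y(u)+c_T\,\eta\,q(u)\,(m_k+o(1)).\tag{4.9}$$

*Step 4: conclusion.* By (4.6), (4.7) and (4.9),
$$\limsup_{u\to\infty}\Bigl|\frac{\mathcal E(u)-P_X(u)}{\eta\,\mathcal E(u)}-\mathcal D_k\Bigr|\le Ck^{4-2\nu}\qquad\text{for every }k>0.$$
Hence $\mathcal D_k$ has a finite limit $\mathcal D$ as $k\downarrow0$, and the ratio converges to $\mathcal D$. Theorem 4.2 shows that $\mathcal D>0$. ∎

## 5. Further remarks and examples

**Example 5.1** (Matérn fields). Let $F$ have density proportional to $(b^2+|\lambda|^2)^{-\nu-N/2}$, where $b>0$ and $\nu>1$. For $\nu=2$ we have $\omega(\ell)\asymp\ell^2\log(e/\ell)$ on $(0,1]$, so $-\log\varepsilon(u)\asymp u$. Theorems 4.1–4.3 give the following in every dimension.

| Index | Relative error $1-P_X(u)/\mathcal E(u)$ |
|---|---|
| $1<\nu<2$ | $(\mathcal D+o(1))\,u^{-2(\nu-1)/(2-\nu)}$ |
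| $\nu=2$ | between $e^{-Cu}$ and $e^{-cu}$ |
| $\nu>2$ | $O(e^{-cu^2})$ |

Let $\nu<2$. The term of (1.1) containing $\mathcal L_j$ has larger order than the error exactly when $N-j<2(\nu-1)/(2-\nu)$. So all the terms are significant if and only if
$$\nu>\frac{2N+2}{N+2}.$$
The planar field with $\nu=3/2$ lies on this boundary. For it, the correct coefficient of $\Psi(u)$ is $1-\mathcal D\mathcal L_2/(2\pi)$, in place of $\chi(T)=1$.

**Example 5.2** (Logarithmic error). Suppose that the spectral density is comparable to $|\lambda|^{-N-2}(\log|\lambda|)^{-2}$ at infinity. Then $\omega(\ell)\asymp1/\log(e/\ell)$, and by Theorem 4.2 the relative error has order $1/\log u$. Only the leading term of (1.1) is significant.

**Remark 5.3** (The constant $\mathcal D$). Let $\Lambda=I$, and put $\Phi(y,\tau)=\sup_z\{Z_k(z)-|z-y|^2/(2\tau)\}$. Then $v=-\nabla\Phi$ is the Hopf–Lax solution of the inviscid Burgers equation with initial velocity $-\nabla Z_k$, and $\partial_\tau\Phi=|v|^2/2$ almost everywhere. If $e(\tau)$ denotes its mean kinetic energy per unit volume, then
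$$\mathcal D_k=\int_0^1\bigl(e(0)-e(\tau)\bigr)\,d\tau.$$
The ties of Section 3 correspond to the shocks of this flow. For $N=1$ and $\nu=3/2$ the limiting initial velocity is Brownian, which is the case studied by Sinai (1992) and Bertoin (1998). We do not have a closed form for $\mathcal D$ in general.

**Remark 5.4** (Scope). We have treated fields of constant variance on rectangles. When the variance is not constant, as in Cheng and Xiao (2016), the corresponding criterion should involve only a neighborhood of the points of maximal variance. That extension is not proved here.

## Appendix

**Proof of Lemma 2.1.** Let $\mathcal M=\{X(t):t\in T\}$. This is a compact subset of the unit sphere of the Hilbert space that it spans. Suppose that a point $z$ within distance $\rho<1$ of $\mathcal M$ has two nearest points in $\mathcal M$. Then $t\mapsto\mathbb E\{zX(t)\}$ has two maximizers, its maximum is at least $1-\rho$, and its norm in $\mathcal H$ is at most $1+\rho$. If such a point exists for every $\rho$, normalization proves the lemma.

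Assume instead that, for some $\rho>0$, all points at distance less than $\rho$ from $\mathcal M$ have a unique nearest point. We show that (4.1) then holds. For $\delta<\rho$, the nearest point map is $\rho/(\rho-\delta)$-Lipschitz on the set of points within distance $\delta$ of $\mathcal M$. This is due to Federer [(1959), Theorem 4.8]; see Clarke, Stern and Wolenski [(1995), Section 4] for weakly closed sets in Hilbert space.

Let $L=\|X(t)-X(s)\|$ be small, and let $\delta\le L/2$ be the largest distance to $\mathcal M$ from the chord joining $X(t)$ and $X(s)$. The projection of this chord is a curve in $\mathcal M$ of length $L'\le L(1+C\delta)$. The curve crosses the hyperplane orthogonal to the chord at the point where $\delta$ is attained, so $L'^2\ge L^2+4\delta^2$. These two inequalities give $\delta\le CL^2$, and hence $L'^2\le L^2+CL^4$.

The curve is the image of a path from $s$ to $t$ whose length in the metric $\Lambda$ is $L'$. Extend $\Lambda$ smoothly beyond $T$. The minimizing geodesic from $s$ to $t$, parametrized by $[0,1]$, has energy at most $L'^2$ and acceleration $O(|h|^2)$. It therefore differs from the straight segment by $O(|h|^2)$ in $C^1$. Since the geodesic is a critical point of the energy, the energy of the segment is at most $L'^2+C|h|^4$. By (2.1), $d(t,s)\le C|h|^4$.

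By (2.2), for each unit vector $z$ the function $g(t)=\mathbb E\{zX(t)\}$ has second differences bounded by $C|h|^2$. Thus $C'|t|^2\pm g$ are convex for some $C'$, and $\nabla g$ is Lipschitz with a constant independent of $z$. This is (4.1), contrary to the hypothesis. ∎

**Proof of Lemma 2.4.** Put $\varrho(h)=e^{-\langle h,\Lambda h\rangle/2}$. Let $G$ be the event that $\|Y-u\varrho(\cdot-t_0)\|_{C^2(T)}\le\kappa_1u$ for some $t_0\in T$. We have $-\nabla^2\varrho\le\Lambda$ everywhere, with equality at the origin. So (i) holds with $B$ the intersection of $T$ and a small ball about $t_0$, provided $\kappa_1$ is small and $\kappa\le\kappa_1$.

For (ii), apply the Kac–Rice formula with weights [Azaïs and Wschebor (2009), Theorem 6.4] on each face. Condition on $(Y+W)(t)=z$ and on the vanishing of the gradient along the face. Under this conditioning:

- The mean of $Y$ is $z(\varrho(\cdot-t)+o(1))$ in $C^2(T)$, and the $C^2$ norm of its centered part has uniformly Gaussian tails.
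- The vector $\alpha(\zeta,\zeta')$ has mean $O(\alpha^2z)$ and variances at most $\alpha^2$.
- The Hessian determinant has $L^2$ norm at most $C\{(1+|z|)(1+|\xi|^2)\}^N$.

Hence there are $\kappa_2,c_1>0$, depending on $\kappa_1$, such that for every fixed $\kappa$ and large $u$, the event $G^c\cup\{\overline W>\kappa u\}$ has conditional probability at most $e^{-c_1u^2}$ whenever $|z-u|\le\kappa_2u$. Let $\kappa\le\kappa_2$. By the Cauchy–Schwarz inequality, the expectation in (ii) is at most
$$e^{o(u^2)}\Bigl(e^{-(1-\kappa)^2u^2/2-c_1u^2/2}+e^{-(1+\kappa_2)^2u^2/2}\Bigr).$$
This is super-exponentially small if $\kappa$ is small.

For (iii), note that on $G$ an interior critical point of $Y$ with value in $I$ lies in $B$, and so it is the unique maximizer of $Y$. The probability is therefore at least the expected number of such points in $T'$ on the event $G$. Given $Y(t)=z\in I$ and $\nabla Y(t)=0$, the probability of $G$ tends to $1$, and $u^{-N}|\det\nabla^2Y(t)|\to\det\Lambda$ in probability, uniformly in $t$ and $z$. The density of $(Y(t),\nabla Y(t))$ at $(z,0)$ is $(2\pi)^{-N/2}(\det\Lambda')^{-1/2}\phi_\sigma(z)$. The Kac–Rice formula now gives (iii). ∎
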